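\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Int}{int}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[Three short simple periodic geodesics]{A short proof of the diameter
bound for three simple periodic geodesics on a $2$-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liokumovich, Nabutovsky and Rotman proved that a Riemannian $2$-sphere of
diameter $d$ carries three distinct simple periodic geodesics of length at most
$20d$. We give a simpler proof, which also lowers the bound to $13d$.

The proof uses no homology of spaces of curves and does not assume the
Lyusternik--Shnirelman theorem. The geodesics are found by applying the
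Borsuk--Ulam theorem to the curve shortening flows of finitely many curves.
\end{abstract}

\maketitle

\section{Main result.}

\begin{theorem}\label{main}
Every smooth Riemannian $2$-sphere $M$ of diameter $d$ carries three distinct
non-trivial simple periodic geodesics of length at most $13d$.
\end{theorem}

Geodesics count as distinct when their images are different.

Without a length bound this is the theorem of Lyusternik and Shnirelman
(\cite{LS}; see \cite{Gr}, \cite{DMMS} for proofs by the curve shortening flow).
Nabutovsky and Rotman found two simple periodic geodesics of lengths at most
$5d$ and $10d$ (\cite{NR}). Liokumovich, Nabutovsky and Rotman then proved
Theorem \ref{main} with $20d$ in place of $13d$ (\cite[Theorem 1.1]{LNR}).
They slice $M$ into a continuous family of short meridians, assemble the
meridians into a $3$-cycle in the space of simple curves, and show that this
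cycle is homologous to the family of round circles. Short geodesics of index
zero can obstruct the slicing, and each possible number of them requires its own
construction and its own estimates.

Our main observation is that continuous families of curves are not needed. By
the Gauss--Bonnet theorem, the area between two nested curves grows at most
exponentially under the curve shortening flow. So it is enough to cut $M$ by
\emph{finitely many} short arcs into slices of small area. We number the slices
and assign to a cubic polynomial the union of the slices at whose numbers it is
positive. The Borsuk--Ulam theorem selects one of these unions whose boundary,
moving by the flow, passes close to three geodesics of different lengths
(section 2). This replaces the $3$-cycle, the computation of its homology class,
and the Lyusternik--Shnirelman theorem itself. The slices are constructed in
section 3. Obstructions need not be counted: a single one already gives three
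geodesics, namely itself and one on each side of it (section 4).

Several ideas are borrowed. The reduction to a slicing, and the subdivision of a
disc into convex triangles in Lemma \ref{pass}, come from \cite{NR} and
\cite{LNR}. The convex digons are due to Croke (\cite{Cr}). Lemma \ref{slice} is
a variant of \cite[Lemma 3.1]{LNR} and rests on an observation of Maeda
(\cite{M}). Families of cycles indexed by polynomials were used by Gromov and
Guth (see \cite{Gu}). Constraining a flow line at widely separated times is a
known way to prove cup-length estimates in Floer and Morse theory (see
\cite{AH}). Trapping a curve between two nested flows is familiar from the study
of rough initial data (cf.\ \cite{La}). Haslhofer and Ketover (\cite{HK}) find
minimal spheres on both sides of a stable one, as we do for geodesics, and the
foliation in Lemma \ref{collar} is a standard device (cf.\ \cite{BBN},
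\cite{So}). None of the results of these papers is assumed. Apart from textbook
material, we use only the two facts about the flow stated in section 2.1.

\section{From a finite slicing to three simple periodic geodesics.}

{\bf 2.1. A review of the curve shortening flow.}
We write $|c|$ for the length of a curve and $K$ for the curvature of $M$. A
\emph{disc} is a closed disc in $M$ with piecewise smooth boundary, and a
\emph{region} is a disc, $\emptyset$ or $M$. The closure of the complement of a
region $E$ is denoted by $E^c$. The geodesic curvature $\kappa$ of the boundary
of a smooth disc is taken with respect to the inner normal. The disc is
\emph{convex} if $\kappa\ge0$, \emph{strictly convex} if $\kappa>0$, and
\emph{strictly concave} if $\kappa<0$.

The curve shortening flow moves a curve with velocity equal to its curvature
vector. It has the following properties.

\smallskip
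(a) (Grayson, \cite{Gr}.) A smooth simple closed curve on $M$ evolves through
smooth simple closed curves, either forever or until it shrinks to a point at a
finite time.

(b) (Maximum principle; see \cite{Gr}, \cite{An}.) Disjoint curves stay disjoint
as long as both exist. A convex disc whose boundary is not a geodesic is
strictly convex at all later times of its existence, so its boundary moves
strictly inward.
\smallskip

Let $E_t$ denote the evolution of a smooth region $E$. If the boundary shrinks
to a point, then $E_t$ tends to $\emptyset$ or to $M$, and we let it keep this
value afterwards. Thus $E_t$ is defined for all $t\ge0$, its area is continuous
in $t$, and $(E^c)_t=(E_t)^c$. By (b), $E\subset\Int E'$ implies
$E_t\subset E'_t$ for all $t$. Except at the moment when the boundary vanishes,
the first variation formulas and the Gauss--Bonnet theorem give
\begin{equation}\label{var}
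\frac{d}{dt}|\partial E_t|=-\int_{\partial E_t}\kappa^2,\qquad
\frac{d}{dt}\Area(E_t)=-\int_{\partial E_t}\kappa=\int_{E_t}K-2\pi\chi(E_t).
\end{equation}

\begin{lemma}\label{limit}
Let $c_n$ be smooth simple closed curves of bounded length with
$\int_{c_n}\kappa^2\to0$. Then a subsequence converges in $C^1$ to a non-trivial
simple periodic geodesic, traversed once. In particular, the lengths converge to
its length.
\end{lemma}

\begin{proof}
Parametrize by arclength. Pass to a subsequence for which the initial vectors
converge and $|c_n|\to\ell$. Since $\int_{c_n}|\kappa|\to0$, Gronwall's
inequality shows that the curves converge in $C^1$ to a geodesic of length
$\ell$ that closes up smoothly. Here $\ell>0$, because a closed curve in a small
chart cannot have an almost constant tangent vector. A transverse
self-intersection of the limit would persist in $c_n$, so the limit covers a
simple periodic geodesic. It does so only once, because a simple closed curve in
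an annulus winds around it at most once.
\end{proof}

{\bf 2.2. Nested regions of almost equal area.}
To \emph{smooth} a disc means to replace its boundary by a uniformly close
smooth simple curve of almost the same length. The new disc can be taken in the
interior of the old one, if desired. We will observe moving regions through a
fixed disc $B$, by means of the quantity
\[
f(E)=\frac{\Area(B\cap E)-\Area(B\setminus E)}{\Area(B)}\in[-1,1].
\]
Note that $f(E^c)=-f(E)$, and that $f(E)=\pm1$ if $\partial E$ misses $B$.

\begin{lemma}\label{close}
For every disc $B$ and every $t_0>0$ there is $\eta>0$ with the following
property. Let $G\subset G'$ be regions with $\Area(G'\setminus G)<\eta$, and let
$E,E'$ be regions that contain $G$ and lie in $G'$. Then all sufficiently close
smoothings of $E$ and $E'$ satisfy $|f(E_t)-f(E'_t)|\le\frac12$ for
$0\le t\le t_0$.
\end{lemma}

\begin{proof}
Choose smooth regions $H,H'$ with $H\subset\Int G$, $G'\subset\Int H'$ and
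$\Area(H'\setminus H)<\eta$. Close smoothings of $E$ and $E'$ contain $H$ in
their interiors and lie in $\Int H'$. Hence $E_t$ and $E'_t$ both lie between
$H_t$ and $H'_t$. The Euler characteristics of $\emptyset$, a disc and $M$ are
$0$, $1$ and $2$, so $\chi(H_t)\le\chi(H'_t)$. With $K_0=\max K>0$, formula
\eqref{var} gives
\[
\frac{d}{dt}\Area(H'_t\setminus H_t)\le K_0\Area(H'_t\setminus H_t).
\]
So for $t\le t_0$ the regions $E_t$ and $E'_t$ differ by a set of area at most
$e^{K_0t_0}\eta$. Take $\eta=\frac14e^{-K_0t_0}\Area(B)$.
\end{proof}

Only finitely many regions will be considered at a time, so one smoothing of
each will serve for all applications of this lemma.

\medskip
{\bf 2.3. Regions defined by cubic polynomials.}
An \emph{$(L,\eta)$-slicing} of $M$ is a finite collection of at least two
simple piecewise smooth arcs of length $<L$ that join two points $a\ne b$, meet
only at these points, and cut $M$ into discs of area $<\eta$, called
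\emph{slices}. A slicing of a disc $T$ between $a,b\in\partial T$ is defined in
the same way, with both arcs of $\partial T$ included in the collection.

Suppose that $M$ has an $(L,\eta/3)$-slicing with arcs
$m_0,m_1,\dots,m_N=m_0$, listed in cyclic order, and that $|m_0|\le L_0$. Remove
small round discs $U$ and $V$ about $a$ and $b$. What remains of the slice
between $m_{j-1}$ and $m_j$ is a quadrilateral $Q_j$ with one side on
$\partial U$ and one on $\partial V$. Put
\[
C_1=Q_1\cup U,\qquad C_N=Q_N\cup V,\qquad C_j=Q_j\quad(1<j<N).
\]
We take $U$ and $V$ so small that each $C_j$ has area $<\eta/3$ and
$|\partial U|+|\partial V|+3\max_j|m_j|<3L$. Call a real polynomial $P$ of
degree at most $3$ \emph{generic} if it vanishes at none of $1,\dots,N$. For
such $P$ put
\[
E(P)=\bigcup_{P(j)>0}C_j .
\]
There are finitely many of these sets, and $E(-P)=E(P)^c$.

\begin{lemma}\label{cubic}
Each $E(P)$ is a region, and $|\partial E(P)|<3L+L_0$. For every polynomial
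$P_0\ne0$ of degree at most $3$ there are two of these regions, $G\subset G'$,
such that $\Area(G'\setminus G)<\eta$ and $G\subset E(P)\subset G'$ for all
generic $P$ near $P_0$.
\end{lemma}

\begin{proof}
Passing to the complement, assume that $P(1)>0$. The sequence $P(1),\dots,P(N)$
changes sign at most three times, so its blocks of constant sign form one of the
patterns $(+)$, $(+,-)$, $(+,-,+)$, $(+,-,+,-)$. In the first case $E(P)=M$. In
the third case $E(P)^c$ is one block of consecutive quadrilaterals, hence a
disc. In the other two cases $E(P)$ consists of $U$ and one or two disjoint
blocks, each attached to $U$ along an arc, so it is a disc. The boundary lies in
the union of $\partial U$, $\partial V$, $m_0$ and the at most three arcs where
the sign changes. This gives the length bound.

For the second assertion take $G=E(P_0-\delta)$ and $G'=E(P_0+\delta)$, where
the constant $\delta>0$ is smaller than all non-zero values $|P_0(j)|$. These
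regions differ by those $C_j$ for which $P_0(j)=0$, and there are at most three
of them.
\end{proof}

{\bf 2.4. One flow line that visits three geodesics.}

\begin{proposition}\label{three}
Suppose that for every $\eta>0$ the sphere $M$ has an $(L,\eta)$-slicing in
which one arc has length at most $L_0$. Then $M$ has three distinct simple
periodic geodesics of length at most $\Lambda=3L+L_0$.
\end{proposition}

\begin{proof}
Suppose that there are at most two, and choose a disc $B$ disjoint from them. By
Lemma \ref{limit} there is $\epsilon>0$ such that $\int_c\kappa^2\ge\epsilon$
for every smooth simple closed curve $c$ of length at most $\Lambda$ that meets
$B$. For these curves the Cauchy--Schwarz inequality gives
$\int_c|\kappa|\le\sqrt{\Lambda/\epsilon}\int_c\kappa^2$. A flowing curve sweeps
area in $B$ at the rate $\int_{c\cap B}|\kappa|$, and loses length at the rate
$\int_c\kappa^2$. Hence there is a constant $C$, depending only on $B$,
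$\Lambda$ and $\epsilon$, such that
\begin{equation}\label{cost}
|f(E_s)-f(E_t)|\le C\bigl(|\partial E_s|-|\partial E_t|\bigr)
\qquad\text{if } s\le t \text{ and } |\partial E|\le\Lambda .
\end{equation}

Fix $\tau>\Lambda/\epsilon$ and take $\eta$ from Lemma \ref{close} with
$t_0=3\tau$. Form the regions $E(P)$ and smooth them closely, keeping the
boundary lengths below $\Lambda$ and using the same curve for complementary
regions. Let $S^3$ be the unit sphere in the space of polynomials of degree at
most $3$. The map
\[
\Theta(P)=\bigl(f(E(P)_\tau),\ f(E(P)_{2\tau}),\ f(E(P)_{3\tau})\bigr)
\in\mathbb R^3
\]
is defined and locally constant outside finitely many great spheres in $S^3$,
and it is odd. By Lemmas \ref{close} and \ref{cubic} and the compactness of
$S^3$, there is $r>0$ such that each coordinate of $\Theta$ varies by at most
$\frac12$ on every ball of radius $r$. The mean of $\Theta$ over such a ball is
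a continuous odd function of the center. By the Borsuk--Ulam theorem it vanishes
for some ball. For a generic $P$ in that ball, $E=E(P)$ satisfies
\[
|f(E_{j\tau})|\le\tfrac12\qquad(j=1,2,3).
\]

In particular, the boundary of $E$ survives until the time $3\tau$. By
\eqref{var}, for $j=1,2,3$ there is a time $s_j\in[(j-1)\tau,j\tau]$ at which
the curve $c_j=\partial E_{s_j}$ satisfies
$\int_{c_j}\kappa^2\le\Lambda/\tau<\epsilon$. This curve misses $B$, so
$f(E_{s_j})=\pm1$. Applying \eqref{cost} to the times $s_j$ and $j\tau$, we
obtain
\[
|c_j|-|c_{j+1}|\ \ge\ |c_j|-|\partial E_{j\tau}|\ \ge\ \frac1{2C}
\qquad(j=1,2).
\]
Now let $\tau\to\infty$. By Lemma \ref{limit}, along a subsequence
$c_1,c_2,c_3$ converge to simple periodic geodesics of length at most $\Lambda$.
Since $C$ does not depend on $\tau$, their three lengths are different. This is
a contradiction.
\end{proof}

\section{Cutting $M$ along short arcs when no simple periodic geodesic is
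short.}

{\bf 3.1. Croke's digons.}
A \emph{convex polygon} is a disc bounded by a broken geodesic with inner angles
at most $\pi$. Its \emph{corners} are the vertices with angles less than $\pi$.

We recall Berger's lemma. \emph{Let $Z$ be a point or a simple periodic
geodesic, and let $z\notin Z$ be a local maximum of the distance to $Z$. Then
there are two or three minimizing geodesics from $z$ to $Z$ that divide $T_zM$
into angles at most $\pi$.} Indeed, otherwise the initial vectors of all
minimizing geodesics would lie in an open half-plane, and by the first variation
formula the distance would increase in the opposite direction.

Fix points $p,q$ at distance $d$ and apply this at both of them. We get finitely
many minimizing geodesics from $p$ to $q$. They meet only at their ends and cut
$M$ into convex polygons of perimeter $2d$, which we call \emph{the digons}.
Every point of a digon is joined to $p$, and to $q$, by a minimizing geodesic
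\emph{inside the digon}: a minimizing geodesic that reaches a side can be
continued along that side, which is also minimizing.

\medskip
{\bf 3.2. Contractions of convex discs.}
A \emph{rounding} of a convex polygon $T$ is a smooth convex disc $D\subset T$
with $|\partial D|\le|\partial T|$, obtained by cutting off each corner along an
arc in a small convex ball about it. If there are no corners, then $D=T$.

The balls can be arbitrarily small. In a Euclidean angle, leave the first side
with curvature equal to a multiple of a fixed bump function of arclength. The
multiple controls the direction of the outgoing line, and the point of departure
controls its position, so this line can be made the second side. The arc is
strictly shorter than the part it replaces. By the implicit function theorem the
construction persists in a rescaled small ball of $M$.

A \emph{contraction} of a smooth disc $D$ is the family of level sets of a
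continuous function $h:D\to[0,1]$ with the following properties. The set
$h^{-1}(1)$ is $\partial D$, and $h^{-1}(0)$ is a point. For $0<s<1$ the set
$\{h\le s\}$ is a smooth disc with boundary $h^{-1}(s)$ shorter than
$\partial D$, and this disc is either strictly convex or bounded by a geodesic.

\begin{lemma}\label{flow}
Let $D$ be a smooth convex disc whose boundary is not a geodesic. Then either
the curves $\partial D_t$ and their limit point form a contraction of $D$, or
these curves fill $D\setminus\Omega$, where $\Omega\subset\Int D$ is a disc
bounded by a periodic geodesic shorter than $\partial D$.
\end{lemma}

\begin{proof}
By (b) the curves move strictly inward, so they are disjoint and fill the
complement in $D$ of the intersection of the discs $D_t$. If they shrink to a
point, the first alternative holds. Otherwise they exist for all $t$. By
\eqref{var} and Lemma \ref{limit}, a sequence $\partial D_{t_n}$ with
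$t_n\to\infty$ converges in $C^1$ to a simple periodic geodesic. Since the discs
are nested, their intersection is a disc $\Omega$ bounded by this geodesic.
\end{proof}

{\bf 3.3. From a contraction to a slicing.}

\begin{lemma}\label{slice}
Let $T$ be a convex polygon whose roundings have contractions. Let $a\ne b$ be
points of $\partial T$, each of which can be joined to every point of $T$ by a
path in $T$ of length at most $R$. Then for every $\eta>0$ there is a
$(|\partial T|+2R,\eta)$-slicing of $T$ between $a$ and $b$.
\end{lemma}

\begin{proof}
Take a rounding $D$ with $\Area(T\setminus D)<\eta$ and a contraction $h$ of $D$
to a point $x$. Let $\alpha$ and $\beta$ be shortest paths in $T$ from $x$ to
$a$ and to $b$. As $T$ is convex, they are geodesics that meet $\partial T$ only
at $a$ and $b$. Being shortest paths, they meet each other only at $x$.

We claim that $h$ increases strictly along $\alpha$ until $\alpha$ reaches
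$\partial D$. Otherwise, since it starts from its minimum, it has an interior
local maximum with value $s\in(0,1)$. There $\alpha$ touches the boundary of
$\{h\le s\}$ from inside. This is impossible if that disc is strictly convex. If
its boundary is a geodesic, then this geodesic contains $\alpha$, and hence $x$,
which is also impossible.

After reaching $\partial D$ the path $\alpha$ does not return to $\Int D$. It
could only do so through a piece cut off at a corner, but the part of $\Int D$
in the small ball about that corner is geodesically convex. Thus $\alpha$
crosses each curve $h^{-1}(s)$, $0<s<1$, exactly once. The crossing is
transverse, since a tangent geodesic would not enter $\{h<s\}$ nearby. The same
holds for $\beta$.

The area of $\{h\le s\}$ is continuous in $s$. So we can choose finitely many
level curves that cut $T$ into a central disc and annuli, all of area $<\eta$.
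The arc $\alpha\cup\beta$ divides $T$ into two halves. For each chosen curve and
each half, go from $a$ along $\alpha$ to the curve, follow the curve through
that half to $\beta$, and go along $\beta$ to $b$. These paths are shorter than
$|\partial T|+2R$, and they overlap only along $\alpha\cup\beta$. Keeping $a$
and $b$ fixed, push the parts lying on $\alpha\cup\beta$ slightly into the
corresponding half, and push farther for larger values of $h$. The paths now
meet only at $a$ and $b$. Up to arbitrarily small changes of area, they cut $T$
into the central disc and the halves of the annuli. Together with the two arcs
of $\partial T$ they form the required slicing.
\end{proof}

\begin{proposition}\label{digons}
If the roundings of all the digons have contractions, then $M$ has three
distinct simple periodic geodesics of length at most $13d$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{slice} to each digon, with $a=p$, $b=q$ and $R=d$. For every
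$\eta$ this gives a $(4d,\eta)$-slicing of $M$. Among its arcs are the sides of
the digons, of length $d$. Now use Proposition \ref{three} with $L=4d$ and
$L_0=d$.
\end{proof}

Together with Lemma \ref{flow}, this proves Theorem \ref{main} when $M$ has no
simple periodic geodesic of length at most $2d$.

\section{Cutting $M$ along short arcs when a simple periodic geodesic is in the
way.}

{\bf 4.1. A geodesic on one side of a given one.}

\begin{lemma}\label{pass}
Let $\Omega$ be a disc bounded by a periodic geodesic $\gamma$ with
$|\gamma|\le2d$. If $\Int\Omega$ contains a strictly concave disc $B$, then it
contains a simple periodic geodesic of length at most $13d$.
\end{lemma}

\begin{proof}
Suppose that it does not. Let $z$ be a point of $\Omega$ farthest from $\gamma$,
and let $\rho_1,\dots,\rho_k$ be the geodesics from $z$ to $\gamma$ given by
Berger's lemma, in cyclic order. They meet $\gamma$ orthogonally and cut
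$\Omega$ into convex polygons $T_1,\dots,T_k$ with corners, each of perimeter at
most $4d$. Here $T_i$ lies between $\rho_i$ and $\rho_{i+1}$, and
$\rho_{k+1}=\rho_1$. Any two points of $T_i$ are joined in $T_i$ by a path of
length at most $3d$: take a minimizing geodesic, and replace its part between
its first and last points on $\partial T_i$ by the shorter boundary arc. By
Lemmas \ref{flow} and \ref{slice}, $T_i$ has a $(10d,\eta)$-slicing between any
two boundary points, for every $\eta$.

Define $f$ using $B$. Fix $\tau>0$ and take $\eta$ from Lemma \ref{close} with
$t_0=\tau$. For $i<k$ slice $T_i$ starting from the boundary arc $\rho_i$, and
slice $T_k$ starting from the boundary arc $\rho_k\cup\rho_1$. Add the slices
one at a time, in this order. Each slice after the first is attached along one
arc, so we obtain regions
\[
\emptyset=E^0\subset E^1\subset\dots\subset E^N=\Omega,
\qquad \Area(E^{j+1}\setminus E^j)<\eta .
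\]
The boundary of $E^j$ lies in the union of $\gamma$, $\rho_1$ and one arc of a
slicing, so it is shorter than $2d+d+10d=13d$. Smooth these regions closely from
the inside, keeping this bound. Their flows stay in $\Omega$, because $\gamma$
does not move.

By (b) the disc $B$ expands under the flow. So a flowing region that contains
$B$ in its interior at some moment has $f=1$ from then on. In particular
$f(E^N_\tau)=1$, whereas $f(E^0_\tau)=-1$. By Lemma \ref{close}, one of the
regions $E=E^j$ has $|f(E_\tau)|<1$. Its boundary survives until the time
$\tau$, and $B\not\subset\Int E_s$ for all $s\le\tau$. By \eqref{var} there is
$s\le\tau$ with $\int_{\partial E_s}\kappa^2\le13d/\tau$.

As $\tau\to\infty$, a subsequence of these curves converges to a simple periodic
geodesic in $\Omega$ of length at most $13d$. It is not $\gamma$, because a disc
in $\Omega$ with boundary $C^1$-close to $\gamma$ contains $B$ in its interior.
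Distinct geodesics cannot be tangent, so it lies in $\Int\Omega$. This is a
contradiction.
\end{proof}

{\bf 4.2. Collars of a geodesic.}

\begin{lemma}\label{collar}
Let $\Omega$ be a disc bounded by a periodic geodesic $\gamma$ that is not a
$C^1$-limit of other simple periodic geodesics. Then a collar of $\gamma$ in
$\Omega$ is foliated by smooth closed curves $\gamma^s$, $0\le s\le s_0$, with
$\gamma^0=\gamma$, so that one of the following holds.

{\rm(i)} (Convex collar.) For all $s>0$ the curve $\gamma^s$ bounds a strictly
convex disc in $\Omega$ and is shorter than $\gamma$.

{\rm(ii)} (Concave collar.) For all $s>0$ the curve $\gamma^s$ bounds a strictly
concave disc in $\Omega$. Every piecewise smooth simple closed curve
$c\ne\gamma$ that goes around the collar is longer than $\gamma$.
\end{lemma}

\begin{proof}
For a small function $u$ on $\gamma$ let $\kappa(u)$ be the curvature of the
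graph of $u$ in the direction of the inner normal. The linearization of $\kappa$
at $0$ is $Ju=u''+Ku$. The largest eigenvalue $\lambda$ of $J$ is simple and has
an eigenfunction $\phi>0$. If $\lambda\ne0$, let $\gamma^s$ be the graph of
$s\phi$. Its curvature $s\lambda\phi+O(s^2)$ has a fixed sign for small $s>0$.

If $\lambda=0$, then $J$ has kernel $\mathbb R\phi$ and image $\phi^\perp$.
Hence the map $(u,\mu)\mapsto(\kappa(u)-\mu,\int u)$ from
$C^2(\gamma)\times\mathbb R$ to $C^0(\gamma)\times\mathbb R$ has an invertible
derivative at the origin. The preimage of $(0,s)$ gives a function $u^s$ whose
graph $\gamma^s$ has constant curvature. At $s=0$ the derivative $\partial_su^s$
is a positive multiple of $\phi$, so these graphs foliate a collar. For small
$s>0$ they are not geodesics, by assumption, so their curvature again has a
fixed sign.

The inner unit normals to the leaves form a vector field with divergence
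$-\kappa$. If $A$ is the part of the collar between $\gamma$ and $c$, the
divergence theorem gives $|c|-|\gamma|\ge-\int_A\kappa$, with equality when $c$
is a leaf. This proves both assertions about lengths.
\end{proof}

The next lemma is needed only for digons without corners.

\begin{lemma}\label{edge}
Let $T$ be a digon without corners. Suppose that no minimizing geodesic from $p$
to $q$ passes through $\Int T$. Then $\partial T$ has no concave collar in $T$.
\end{lemma}

\begin{proof}
For a small $\delta>0$ consider the half-circle of points $y\in T$ at distance
$\delta$ from $p$. By compactness, every minimizing geodesic in $T$ from such a
point to $q$ is close to one of the two sides of $T$. For each side, the set of
points $y$ that have a minimizing geodesic in $T$ close to that side is closed
and contains an end of the half-circle. By connectedness, some $y$ belongs to
both sets. Its two geodesics form a simple closed curve of length at most
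$2d=|\partial T|$. This curve misses $p$, since neither geodesic is longer than
$d$, and it goes around any given collar if $\delta$ is small. This excludes
(ii).
\end{proof}

{\bf 4.3. Proof of Theorem \ref{main}.}
Suppose that $M$ has at most two simple periodic geodesics of length at most
$13d$. Then Lemma \ref{collar} applies to all those of length at most $2d$.

We claim that every smooth convex disc $D$ with non-geodesic boundary of length
at most $2d$ has a contraction. By Lemma \ref{flow} we may assume that the
curves $\partial D_t$ fill $D\setminus\Omega$, where $\gamma=\partial\Omega$ is
a geodesic shorter than $\partial D$. For $t>0$ the strictly concave disc
$(D_t)^c$ lies in the interior of $\Omega^c$. By Lemma \ref{pass}, this interior
contains a second simple periodic geodesic of length at most $13d$. Therefore
$\Int\Omega$ contains no such geodesic. By Lemma \ref{pass} again, the collar of
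$\gamma$ in $\Omega$ is not concave, so it is convex. By Lemma \ref{flow}, the
disc inside its last leaf has a contraction. The curves $\partial D_t$, the
leaves of the collar and this contraction together form a contraction of $D$,
as claimed.

The claim applies to the roundings of every digon with a corner. Let $T$ be a
digon without corners. If a minimizing geodesic from $p$ to $q$ passes through
its interior, use it to split $T$ into two digons with corners. Otherwise
$\partial T$ has a convex collar in $T$, by Lemmas \ref{collar} and \ref{edge}.
The leaves of this collar, followed by a contraction of the disc inside the last
leaf, form a contraction of $T$.

Now Proposition \ref{digons} gives three distinct simple periodic geodesics of
length at most $13d$, contrary to our assumption. \qed

\section{Concluding remarks.}

The bound $3L+L_0$ of Proposition \ref{three} takes the place of the bound $4L$
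that \cite{LNR} derives from a continuous slicing. The argument stops at three
geodesics for a visible reason: a quartic polynomial can have the sign pattern
$(+,-,+,-,+)$, and then $E(P)$ is an annulus.

The proof makes no use of Morse indices and gives no information about them. In
particular, it does not address the supplementary results of \cite{LNR} on
geodesics of positive index, such as the estimates that involve the area of $M$.

\begin{thebibliography}{DMMS}

\bibitem[AH]{AH} P. Albers, D. Hein, \emph{Cuplength estimates in Morse
cohomology}, J. Topol. Anal. 8 (2016), 243--272.

\bibitem[An]{An} S. Angenent, \emph{Parabolic equations for curves on surfaces.
II. Intersections, blow-up and generalized solutions}, Ann. of Math. 133 (1991),
171--215.

\bibitem[BBN]{BBN} H. Bray, S. Brendle, A. Neves, \emph{Rigidity of
area-minimizing two-spheres in three-manifolds}, Comm. Anal. Geom. 18 (2010),
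821--830.

\bibitem[Cr]{Cr} C. B. Croke, \emph{Area and the length of the shortest closed
geodesic}, J. Differential Geom. 27 (1988), 1--21.

\bibitem[DMMS]{DMMS} G. De Philippis, M. Marini, M. Mazzucchelli, S. Suhr,
\emph{Closed geodesics on reversible Finsler $2$-spheres}, arXiv:2002.00415.

\bibitem[Gr]{Gr} M. Grayson, \emph{Shortening embedded curves}, Ann. of Math.
129 (1989), 71--111.

\bibitem[Gu]{Gu} L. Guth, \emph{Minimax problems related to cup powers and
Steenrod squares}, Geom. Funct. Anal. 18 (2009), 1917--1987.

\bibitem[HK]{HK} R. Haslhofer, D. Ketover, \emph{Minimal $2$-spheres in
$3$-spheres}, Duke Math. J. 168 (2019), 1929--1975.

\bibitem[La]{La} J. Lauer, \emph{A new length estimate for curve shortening flow
and low regularity initial data}, Geom. Funct. Anal. 23 (2013), 1934--1961.

\bibitem[LNR]{LNR} Y. Liokumovich, A. Nabutovsky, R. Rotman, \emph{Lengths of
three simple periodic geodesics on a Riemannian $2$-sphere}, Math. Ann. 367
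(2017), 831--855. Statements are numbered as in arXiv:1410.8456.

\bibitem[LS]{LS} L. Lusternik, L. Schnirelmann, \emph{Sur le probl\`eme de trois
g\'eod\'esiques ferm\'ees sur les surfaces de genre $0$}, C. R. Acad. Sci. Paris
189 (1929), 269--271.

\bibitem[M]{M} M. Maeda, \emph{The length of a closed geodesic on a compact
surface}, Kyushu J. Math. 48 (1994), 9--18.

\bibitem[NR]{NR} A. Nabutovsky, R. Rotman, \emph{Lengths of simple periodic
geodesics on two-dimensional Riemannian spheres}, J. Topol. Anal. 3 (2011),
423--432.

\bibitem[So]{So} A. Song, \emph{Existence of infinitely many minimal
hypersurfaces in closed manifolds}, Ann. of Math. 197 (2023), 859--895.

\end{thebibliography}

\end{document}
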